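# What random scale mixtures learn about the tail dependence class of spatial extremes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random scale mixtures contain both asymptotically dependent and asymptotically independent processes, and are fitted so that the data can choose between the two classes. We determine what the censored likelihood chooses when the data come from outside the model and the threshold rises with the sample size. For the scale-aware mixture of Shi, Zhang, Risser and Shaby, and for the Huser–Wadsworth model, the choice is inconsistent. Brown–Resnick data are asymptotically dependent at every distance, yet the posterior probability that even one pair of sites is asymptotically dependent vanishes exponentially in the number of exceedances. Joint estimation of the margins does not prevent this. For the Huser–Wadsworth model we find the exact exponential rate of the posterior odds for every asymptotically dependent truth with a regular tail density. The rate compares the shape of the true tail with two explicit families of threshold-stable laws. Lastly, we show that the same model recovers the class of a pair, and its tail dependence coefficient, when fitted to joint exceedance counts at two well-separated thresholds.

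## 1 Introduction

The estimated risk that extreme rainfall or heat strikes many places at once depends heavily on whether spatial dependence persists at very high levels. It is now common to fit a model that allows both possibilities and to read the answer from a tail parameter. In this paper, we determine what that parameter estimates when the model is not exactly correct. We find that it can indicate the wrong class with posterior probability tending to one, even for the best-known process in the subject, and we give a consistent alternative.

Consider a process observed at sites $\boldsymbol s_1,\dots,\boldsymbol s_D$, and let $U_1,\dots,U_D$ be its values on the uniform scale. Put
$$
\chi_{ij}(u)=P(U_j>u\mid U_i>u),\qquad \chi_{ij}=\lim_{u\to1}\chi_{ij}(u). \tag{1}
$$
The pair is asymptotically dependent (AD) if $\chi_{ij}>0$ and asymptotically independent (AI) if $\chi_{ij}=0$. Gaussian processes are the standard AI models. The Brown–Resnick processes of Kabluchko et al. (2009) are the standard AD models.

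Huser et al. (2017) bridged the two classes with Gaussian scale mixtures. Huser and Wadsworth (2019) moved the transition to the interior of the parameter space, and proposed inferring the class by censored likelihood. Zhang et al. (2022) developed Bayesian inference for such models. Shi et al. (2024) let both the random scale and its exponent vary in space, and used the posterior of the exponent to map where short-range AD occurs. Shi et al. (2026) adapted that construction to threshold exceedances. The class attached to each fixed parameter value is well understood (see also Engelke et al., 2019).

Using the fitted class as evidence about nature requires some robustness to misspecification. This seems plausible. As the threshold rises, joint exceedances make up a positive fraction of all exceedances under AD and a vanishing fraction under AI, and such a gross difference might be expected to dominate any error of shape. Misspecified fits have been examined by simulation (Huser et al., 2017; André et al., 2025; Lee and Wadsworth, 2025), but we know of no asymptotic result on the selected class. Theorem 5 shows that the expectation is false, and Theorem 6 identifies what decides the class instead.

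The closest earlier work concerns triangular arrays. Hüsler and Reiss (1989) showed that Gaussian vectors have an AD limit when their correlations approach one at a logarithmic rate. Engelke, Kabluchko and Schlather (2015) obtained mixtures of these limits, and Manner and Segers (2011) showed that a random correlation can bring a Gaussian copula close to AD. It is thus known that AI models can imitate AD at a given level. That fact alone does not say which side of a bridging model wins. We classify the tail limits of both sides of the Huser–Wadsworth model, and prove that the AD side of the scale-aware model can never approach a Hüsler–Reiss tail.

Our posterior calculations adapt the testing and Kullback–Leibler arguments of Schwartz (1965), Berk (1966) and Kleijn and van der Vaart (2006) to a rising threshold. Dombry et al. (2023) treat univariate exceedances. Rank-based estimation valid in both classes was developed by Lalancette et al. (2021). Theorem 8 instead repairs the fit of the mixture itself, using the idea of comparing probability levels that are powers of each other, as in de Valk (2016).

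## 2 Model

### 2.1 Construction

Fix $D\ge2$ sites. We study the copula of
$$
X_j=R_j^{\phi_j}g(Z_j),\qquad R_j=\sum_{l=1}^K w_{lj}S_l,\qquad g(z)=\delta-1+1/\bar\Phi(z). \tag{2}
$$
Here $\delta\in[0,1]$ is fixed, and $\varphi$ and $\bar\Phi$ denote the standard normal density and survival function. The $S_l$ are independent and positive, with a common density $f_S$ such that $x^{1+\alpha}f_S(x)$ is bounded and has a positive limit at infinity, for some $\alpha>0$. The weights are nonnegative and sum to one at each site, and $\phi_j>0$. The centered Gaussian vector $\boldsymbol Z$ is independent of $\boldsymbol S$. Its covariance $\Sigma$ is a nonsingular correlation matrix with nonnegative entries. The parameter is $\theta=(\boldsymbol\phi,\boldsymbol w,\Sigma)$.

By a *variogram matrix* we mean $\Gamma_{ij}=\operatorname{Var}(N_i-N_j)$, where $\boldsymbol N$ is centered Gaussian and $(N_j-N_1)_{j\ge2}$ has a nonsingular covariance. The *common-scale model* is the special case
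$$
K=1,\qquad \phi_j\equiv\phi,\qquad \Sigma_{ij}=\exp(-G_{ij}/r),
$$
where $r>0$ is a range parameter and $G$ lies in a compact set $\mathcal G$ of variogram matrices. This includes powered exponential correlations with smoothness in a compact subset of $(0,2)$.

The common-scale model is AD if $\phi>\alpha$ and AI otherwise (Huser and Wadsworth, 2019). In the general model, every pair is AI if $\max_j\phi_j<\alpha$ (Shi et al., 2024). Both facts also follow from the proofs below.

### 2.2 Univariate distribution at a rising threshold

Let $p=p_n\to0$ be the marginal exceedance probability, and put
$$
L=\log(1/p),\qquad \xi_j=\log\{p/(1-U_j)\}.
$$
Site $j$ exceeds its threshold when $\xi_j>0$. A fitted parameter may change with the threshold, so we consider arbitrary sequences $\theta_n$.

We first ask how large the latent level $H_j=\log g(Z_j)$ is during an exceedance. For real $\lambda$, let $V_\lambda$ have density proportional to $e^{-\lambda x}$ on $[0,1]$. Let $V_{-\infty}=1$, and let $V_\infty$ be standard exponential. We drop the site index.

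**Proposition 1.** *Put $\beta_n=1-\alpha/\phi_n$. Suppose that $\phi_n\to\phi_0\in[0,\infty]$ and $\beta_nL\to\lambda\in[-\infty,\infty]$. Conditionally on $\xi>0$, the following hold.*

*(a) If $\phi_0>\alpha$, then $Z$ converges in law to the density proportional to $g^\kappa\varphi$, where $\kappa=\alpha/\phi_0$.*

*(b) If $\phi_0\le\alpha$, then $H/m_n\Rightarrow V_\lambda$, where $m_n=L$ if $\lambda<\infty$ and $m_n=1/\beta_n$ if $\lambda=\infty$.*

### 2.3 Joint distribution at a rising threshold

Let $\boldsymbol\xi^+=(\max(\xi_j,0))_j$ be the censored observation. The *tail measure* of a copula is $p^{-1}P(\boldsymbol\xi^+\in\cdot)$ on $\mathcal E=[0,\infty)^D\setminus\{0\}$. For the model we denote it by $\nu_{\theta,n}$. We regard $\mathcal E$ as the disjoint union of its faces $(0,\infty)^J$, and densities refer to Lebesgue measure on each face.

Every tail measure gives mass $e^{-x}$ to $\{y_j>x\}$ for $x\ge0$. The measures with these margins form a weakly compact set. Within it, weak convergence is equivalent to convergence on the boxes $\{y_j>x_j,\ j\in J\}$. We call a sequence of tail measures *regular* if they have uniformly bounded densities that converge in $L^1$.

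For a variogram matrix $\Gamma$, let $\varphi_\Gamma$ be the density of $(N_j-N_1-\Gamma_{1j}/2)_{j\ge2}$, and put
$$
\omega_\Gamma(x)=e^{-x_1}\varphi_\Gamma(x_2-x_1,\dots,x_D-x_1),\qquad x\in\mathbb R^D. \tag{3}
$$
The Hüsler–Reiss tail measure $\mathrm{HR}(\Gamma)$ is the image of $\omega_\Gamma(x)\,dx$ under $x\mapsto x^+$, restricted to $\mathcal E$. It does not depend on the choice of reference site, and $\chi_{ij}=2\bar\Phi(\Gamma_{ij}^{1/2}/2)$.

Two further families arise. The first is the mixture $\mathrm M(\lambda,\Gamma)=\mathbb E\,\mathrm{HR}(V_\lambda\Gamma)$. The second, $\mathrm B(\kappa,\Sigma)$ for $0\le\kappa<1$, gives a box the mass
$$
\mathbb E\Big[\min_{j\in J}g(Z_j)^\kappa e^{-x_j}\Big]\Big/\mathbb E\,g(Z_1)^\kappa .
$$

**Proposition 2.** *In the common-scale model, let $\phi_n$ be as in Proposition 1 and let $G_n\to G$.*

*(a) If $\phi_0>\alpha$ and $\Sigma_n\to\Sigma$, then $\nu_{\theta_n,n}\to\mathrm B(\kappa,\Sigma)$. This is complete dependence if $\kappa=0$ or $r_n\to\infty$.*

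*(b) If $\phi_0\le\alpha$ and $4m_n/r_n\to s\in(0,\infty)$, then $\nu_{\theta_n,n}\to\mathrm M(\lambda,sG)$. The limit is complete dependence if $s=0$ and independence if $s=\infty$.*

Every sequence has a subsequence covered by the proposition. Apart from independence and complete dependence, the limits of AI parameters and of AD parameters are therefore
$$
\begin{aligned}
\mathcal F_{\rm AI}&=\{\mathrm M(\lambda,sG):-\infty\le\lambda\le0\},\\
\mathcal F_{\rm AD}&=\{\mathrm M(\lambda,sG):0\le\lambda\le\infty\}\cup\{\mathrm B(\kappa,\Sigma):0<\kappa<1\}.
\end{aligned}
$$
Here $0<s<\infty$, $G\in\mathcal G$ and $\Sigma_{ij}=\exp(-G_{ij}/r)$ with $0\le r<\infty$, where $r=0$ means the identity matrix.

**Remark 1.** All members of both families are AD and threshold stable. Under $\mathrm M(\lambda,\Gamma)$, each event has its own variogram $V_\lambda\Gamma$. The squared coefficient of variation of $V_\lambda$ is $0$, $1/3$ and $1$ at $\lambda=-\infty$, $0$ and $\infty$. In these limits, the boundary between the two sides separates less variable from more variable event sizes.

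The scale-aware model has many more limits, since its exponents and weights may differ between sites. The next result shows that this freedom does not bring a Hüsler–Reiss tail within reach of its AD side.

**Theorem 3.** *In the general model (2), let $\theta_n$ be any sequence with $\phi_1\ge\alpha$. Along no subsequence does the tail measure of $(X_1,X_2)$ converge to a bivariate Hüsler–Reiss measure with $0<\Gamma_{12}<\infty$.*

### 2.4 Examples

**Example 1 (Huser and Wadsworth, 2019).** Their model with a Gaussian core is the common-scale model with $S_1$ standard Pareto and $\alpha=\delta=1$. Their mixing parameter equals $\phi/(1+\phi)$.

**Example 2 (Shi et al., 2024).** Their fitted model has Lévy variables $S_l$, so $\alpha=1/2$. It has $\delta=0$, compactly supported kernel weights and a nonstationary Matérn correlation.

**Example 3 (Brown–Resnick data).** On the Gumbel scale, a Brown–Resnick process with variogram matrix $\Gamma$ at the sites has distribution function $e^{-\Omega}$, where $\Omega(x)=\int_{z\not\le x}\omega_\Gamma(z)\,dz$. By (3), each $-\partial_J\Omega(x)$ is continuous and at most $Ce^{-x_j}$ for $j\in J$.

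The censored density on face $J$ is $e^{-\Omega}$ times a sum, over partitions of $J$, of products of these derivatives. It is evaluated at $x_j=L+y_j+O(p)$, with Jacobian $1+O(p)$. The one-block term, divided by $p$, is bounded and converges to the density of $\mathrm{HR}(\Gamma)$. The other terms are $O(p^2)$. By Scheffé's lemma, the tail measures are regular with limit $\mathrm{HR}(\Gamma)$.

## 3 Bayesian inference

### 3.1 The censored posterior

We observe $n$ independent censored replicates $\boldsymbol\xi_1^+,\dots,\boldsymbol\xi_n^+$, and assume $k=np\to\infty$. The true copula need not belong to the model. Its tail measure is $\nu_n$, with density $f_n$ when one exists. The margins are known except in Theorem 5(c).

Let $q_\theta$ be the density of $\nu_{\theta,n}$. A replicate contributes $p\,q_\theta(\boldsymbol\xi^+)$ to the likelihood if some site exceeds its threshold, and $1-p\,\nu_{\theta,n}(\mathcal E)$ otherwise. This is the censored likelihood of Huser and Wadsworth (2019). For a prior $\Pi$, which may depend on $n$, let $\Lambda_n(B)$ be the $\Pi$-integral over $B$ of the likelihood ratio of the model to the truth.

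The relevant divergence between tail measures is
$$
\mathcal K(\nu,\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu-\nu(\mathcal E)+\mu(\mathcal E),
$$
taken to be infinite unless $\nu\ll\mu$. It is positive unless $\nu=\mu$. We write $\mathcal K(\nu,\mathcal F)$ for its infimum over $\mu\in\mathcal F$.

We say that $\theta_n$ *attains* $\mu$ if $q_{\theta_n}$ converges in $L^1$ to the density of $\mu$ and, for some $C$ and all large $n$,
$$
q_{\theta_n}(y)\ge\exp\{-C(1+|y|^2)\}. \tag{4}
$$
The following result applies to any family of copulas with densities.

**Proposition 4.** *Let $\nu_n$ be regular with limit $\nu$, and let $B_n$ be sets of parameters.*

*(a) Let $\mathcal T$ be the compact set of subsequential limits of $\nu_{\theta_n,n}$ with $\theta_n\in B_n$. For every $a<\mathcal K(\nu,\mathcal T)$, we have $\Lambda_n(B_n)\le e^{-ak}$ with probability tending to one.*

*(b) If $\log\Pi(B_n)=o(k)$ and every sequence $\theta_n\in B_n$ attains $\mu$, then $\mathcal K(\nu,\mu)<\infty$ and $k^{-1}\log\Lambda_n(B_n)\ge-\mathcal K(\nu,\mu)-o_P(1)$.*

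### 3.2 Inconsistency for Brown–Resnick data

**Theorem 5.** *Let $\Gamma$ be a variogram matrix. Fit the general model (2) with a prior such that, for every $\varepsilon>0$,*
$$
\log\Pi\Big\{\max_j\phi_j<\varepsilon,\ \max_{i,j}|4L(1-\Sigma_{ij})-\Gamma_{ij}|<\varepsilon\Big\}=o(k). \tag{5}
$$

*(a) If $\nu_n$ is regular with limit $\mathrm{HR}(\Gamma)$, there is $c>0$ such that, with probability tending to one,*
$$
\Pi(\text{some pair is AD}\mid\text{data})\le\Pi\big(\max_j\phi_j\ge\alpha\mid\text{data}\big)\le e^{-ck}.
$$

*(b) For each $C$, the same holds for all regular $\nu_n$ with $f_n\le C$ whose limit is sufficiently close to $\mathrm{HR}(\Gamma)$ in total variation.*

*(c) Suppose that continuous margins are estimated jointly with the copula, the data being censored at the true $(1-p)$-quantiles. Write $pe^{-d_j(x)}$ for the fitted probability of $\{\xi_j>x\}$. Part (a) remains true if (5) holds with the added requirements $|d_j(0)|<\varepsilon$ and $\sup_{x\ge0}|d_j'(x)-1|<\varepsilon$ for all $j$.*

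**Remark 2.** The priors of Shi et al. (2024) satisfy (5). Their exponent and range surfaces interpolate knot values that have Beta and half-normal priors. Take Matérn smoothness $1/2$ and $\Gamma_{ij}=a\|\boldsymbol s_i-\boldsymbol s_j\|$. For large $n$, the event in (5) occurs if all knot exponents are below $\varepsilon$ and all knot ranges lie in $[(4L/a)^2,(4L/a)^2+1]$. This has prior probability $\exp\{-O(L^4)\}$, so $k/L^4\to\infty$ suffices. Any $p=n^{-\gamma}$ with $0<\gamma<1$ is allowed.

**Remark 3.** The conclusion extends to maximum likelihood over any grid of $e^{o(k)}$ parameter values that eventually meets each event in (5). Under the uniform prior on the grid, the maximizer has posterior mass $e^{-o(k)}$, so it must be AI.

### 3.3 What the posterior odds measure

We now use the common-scale model. Let $G$ have a fixed prior with support $\mathcal G$, independently of $(\phi,r)$. Assume that for some $b\ge1$ and all large $n$ the prior density $\pi$ of $(\phi,r)$ satisfies
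$$
\pi\ge\exp(-L^b)\ \text{ on }[1/L,L^2]^2,\qquad\text{and that}\quad k/L^{b+1}\to\infty. \tag{6}
$$
When $p=n^{-\gamma}$, this covers gamma, lognormal and half-normal priors, and Beta priors on $\phi/(1+\phi)$.

**Theorem 6.** *Assume (6).*

*(a) If $\nu_n$ is regular and its limit $\nu$ is not independence, then*
$$
\frac1k\log\frac{\Pi(\mathrm{AD}\mid\text{data})}{\Pi(\mathrm{AI}\mid\text{data})}\ \xrightarrow{P}\ \mathcal K(\nu,\mathcal F_{\rm AI})-\mathcal K(\nu,\mathcal F_{\rm AD}), \tag{7}
$$
*and both terms on the right are finite.*

*(b) If $f_n\le C$ and $\chi_{ij}(1-p)\le p^\varepsilon$ for all $i\ne j$ and some $\varepsilon>0$, then $\Pi(\mathrm{AD}\mid\text{data})\le e^{-ck/L}$ with probability tending to one, for some $c>0$.*

For a fixed process at fixed sites, the error is thus one-sided. AI data with polynomially decaying $\chi(u)$ are classified correctly, whereas AD data are classified by the shape of their limiting tail. The next result gives the cost for extrapolation, and shows that the opposite error occurs on networks that become denser.

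**Corollary 7.** *Assume (6).*

*(a) Let $\nu_n$ be regular with limit $\mathrm{HR}(\Gamma)$, where $\Gamma$ is a multiple of a member of $\mathcal G$. For every $a\ge1$, the posterior of the fitted $\chi_{ij}(1-p^a)$ concentrates at $2\bar\Phi\{(a\Gamma_{ij})^{1/2}/2\}$.*

*(b) Let $V$ have density proportional to $e^{-x}$ on $[\varepsilon,1]$. Given $V$, let each replicate be a standard Gaussian field with correlation $\exp(-V\|\boldsymbol h\|)$, with $V$ drawn afresh for each replicate. This field is AI at every nonzero lag. Observe it at the sites $\boldsymbol s_j/(4L)$, and suppose that $(\|\boldsymbol s_i-\boldsymbol s_j\|)_{ij}\in\mathcal G$. If $\varepsilon>0$ is small enough, then $\Pi(\mathrm{AD}\mid\text{data})\to1$ in probability.*

**Remark 4.** For Brown–Resnick data with $\Gamma_{ij}=4$, the true coefficient is about $0.32$. The limit in (a) for $a=3$ is about $0.08$, so the joint risk is understated almost fourfold.

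**Remark 5.** Truncating the prior to a bounded range $r$ leaves independence as the only limit on the AI side. Propositions 2 and 4 then give the correct class for regular AD data. This is of little practical help, because the imitating correlation is about $1-\Gamma_{ij}/(4L)$. At the $0.95$ quantile with $\chi_{ij}\approx0.48$, this expression is only about $0.83$.

### 3.4 A consistent alternative

An AI parameter can match a positive $\chi$ at one level, but it cannot match the same value at two levels far apart on the logarithmic scale. For a pair of sites, record only the counts
$$
n_1=\#\{t:\min(U_{t1},U_{t2})>1-\sqrt p\},\qquad n_2=\#\{t:\min(U_{t1},U_{t2})>1-p\}.
$$
Fit the bivariate common-scale model through the trinomial likelihood of $(n-n_1,n_1-n_2,n_2)$. Write $\chi_\theta(u)$ and $\chi_\theta$ for the model versions of (1).

**Theorem 8.** *Assume (6), and let the true copula be fixed. It need not have a density.*

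*(a) If $\chi\in(0,1)$, the posterior of $\chi_\theta$ concentrates at $\chi$. In particular, the posterior probability of AD tends to one in probability.*

*(b) If $\chi(u)=O\{(1-u)^\varepsilon\}$ for some $\varepsilon>0$, the posterior probability of AI tends to one in probability.*

## 4 Discussion

A model that contains both dependence classes need not learn which one is present. In the mixtures studied here, one parameter controls both the class and the variability of event sizes. For AD data, the leading term of the censored likelihood responds only to the shape of the limiting tail. The resulting failure is not caused by a lack of information, since two counts from the same data suffice by Theorem 8. A fitted exponent below the transition point is therefore not, by itself, evidence against AD.

Our results have limits. They concern a fixed number of sites and a rising threshold, and they give no finite-sample error rates. The exact rate (7) is proved for the common-scale model, and the repair works one pair at a time. We have not treated nugget effects or the uncensored block-maxima likelihood, so we draw no conclusion about the precipitation analysis of Shi et al. (2024). Constructing a joint spatial likelihood that is consistent for the class of every pair remains open.

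## Appendix A. Technical proofs

Positive constants $c,C$ may change from line to line. We often suppress $n$, and pass to subsequences along which the parameters converge.

### A.1 Proof of Proposition 1

At one site, put
$$
A=\alpha\log R,\quad u=\min(\phi/\alpha,1),\quad v=\min(\alpha/\phi,1),\quad T=v\log X=uA+vH.
$$
The survival function of $H$ is $\bar F_H(x)=1/(e^x+1-\delta)$ for $x>\log\delta$. Hence $\bar F_H(x)\le e^{-x}$, $f_H\le\bar F_H$, and $f_H(x)\sim\bar F_H(x)\sim e^{-x}$.

Also $P(A>x)\le Ce^{-x}$, because $R\le\max_lS_l$. The vector $\boldsymbol S$ is regularly varying with limit measure on the axes. Thus, if $\boldsymbol w_n\to\boldsymbol w$ and $x_n\to\infty$, then $P(A>x_n)\sim c_we^{-x_n}$ with $c_w>0$. Given $A>x_n$, the vector $\boldsymbol S/R$ converges to a law on the finitely many points $\boldsymbol e_l/w_l$ with $w_l>0$. We call this the *single-jump property*.

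We need a version of the product-tail estimates of Breiman (1965) and Cline (1986) with moving parameters.

**Lemma 9.** *Let $\tau=\tau_n\to\infty$, $\phi_n\to\phi_0$ and $\boldsymbol w_n\to\boldsymbol w$. Let $P_n$ denote probability given $T>\tau$. Put $a^*=(\tau-vH)/u$ and $h^*=(\tau-uA)/v$. Limits of random variables refer to $P_n$.*

*(i) If $\phi_0>\alpha$, then $P(T>\tau)\sim c_w\mathbb E(e^{\kappa H})e^{-\tau}$, the law of $Z$ converges to the density proportional to $g^\kappa\varphi$, and $a^*\to\infty$.*

*(ii) If $\phi_0=\alpha$, the law of $H$ is within $o(1)$ in total variation of the density proportional to $e^{-\beta_nx}$ on $[0,\tau/v]$, and $a^*,h^*\to\infty$.*

*(iii) If $\phi_0<\alpha$, then $P(T>\tau)\sim\mathbb E(R^{\phi_0})e^{-\tau}$, the vector $\boldsymbol S$ is tight in $(0,\infty)^K$, and $h^*-\tau$ is tight.*

*In all cases, $-\log P(T>\tau)\sim\tau$ and $P(T>\tau+x)/P(T>\tau)\to e^{-x}$. The hazard rate of $T$ at $\tau$ tends to one in (ii) and (iii), and in (i) when $K=1$.*

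*Proof.* In (i), $e^\tau P(T>\tau\mid Z)\to c_we^{\kappa H}$. It is dominated by $C(1+e^{\kappa'H})$ for $\kappa<\kappa'<1$, which is integrable. When $K=1$, the same argument applies to the density $\mathbb Ef_A(\tau-vH)$.

In (iii), $e^\tau P(T>\tau\mid\boldsymbol S)\to R^{\phi_0}$. It is dominated by $1+\max_lS_l^{\phi'}$ for $\phi_0<\phi'<\alpha$. Dominated convergence gives the stated tail and conditional limits in both cases.

In (ii), $u,v\to1$. Put $j(x)=e^{-\tau/u-\beta_nx}$ and $I=\int_0^{\tau/v}j(x)\,dx$. The endpoint values of $j$ are $e^{-\tau/u}$ and $e^{-\tau/v}$. Both are $o(I)$, since $\beta_n\to0$ and $\tau/v\to\infty$. Now
$$
P(T>\tau,H\in dx)=P\{A>(\tau-vx)/u\}f_H(x)\,dx .
$$
On $[M,\tau/v-M]$, this is $c_wj(x)\,dx$ up to a factor that is uniformly close to one when $M$ and $n$ are large. The complement contributes $O(e^{-\tau/u}+e^{-\tau/v})=o(I)$. The events $\{h^*\le M\}$ and $\{a^*\le M\}$ have probabilities of the same negligible order. This proves (ii) and $P(T>\tau)\sim c_wI$. The formula for $I$ gives the two general tail statements.

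Finally, the hazard rate of $T$ equals $v^{-1}\mathbb E_n\{f_H(h^*)/\bar F_H(h^*)\}$. In (ii) and (iii), this tends to one by bounded convergence. ∎

Define $\tau(x)$ by $P\{T>\tau(x)\}=pe^{-x}$, so that $T=\tau(\xi)$. Since Lemma 9 holds for every sequence of thresholds,
$$
\tau(0)\sim L,\qquad \tau(x)-\tau(0)\to x\ \text{locally uniformly},\qquad \sup_{x\ge-M}|\tau'(x)-1|\to0. \tag{8}
$$
The last assertion holds in the cases where the hazard rate converges.

Proposition 1(a) is case (i). In cases (ii) and (iii), given $\boldsymbol S$, the variable $H$ is conditioned to exceed $h^*\to\infty$, so $H-h^*$ is tight. Rescaling the truncated exponential law in (ii), or using $h^*\sim L$ in (iii), shows that both $H/m_n$ and $h^*/m_n$ converge to $V_\lambda$. ∎

### A.2 Proof of Proposition 2

Write $h=\log g$, so that $h(z)\sim z^2/2$ and $h'(z)\sim z$ as $z\to\infty$. Let $f_{\boldsymbol H}$ be the joint density of $(H_1,\dots,H_D)$. We begin with the calculation of Hüsler and Reiss (1989), supplemented by density bounds.

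**Lemma 10.** *Let $\ell_n\to\infty$ and $4\ell_n(1-\Sigma_{n,ij})\to\Gamma_{ij}\in[0,\infty]$.*

*(a) Given $H_1=\ell_n$, the difference $H_2-H_1$ converges in law to $N(-\Gamma_{12}/2,\Gamma_{12})$ if $\Gamma_{12}<\infty$, and to $-\infty$ otherwise. In the latter case, if $\Sigma_{n,12}\to1$, then the conditional probability that $H_2$ lies in an interval of fixed length tends to zero, uniformly in the interval.*

*(b) If $\Gamma$ is a variogram matrix, then $e^{\ell_n}f_{\boldsymbol H}(\ell_n\boldsymbol 1+x)\to\omega_\Gamma(x)$ locally uniformly. For large $n$ and $x\in[-M,\infty)^D$, it lies between $\exp\{-C(1+|x|^2)\}$ and $C$. The bounds are uniform over compact sets of variogram matrices.*

*(c) Uniformly over compact sets of nonsingular $\Sigma$, we have $f_{\boldsymbol H}(x)\ge\exp\{-C(1+|x|)\}$ on $[1,\infty)^D$.*

*Proof.* (a) Put $z=h^{-1}(\ell_n)$ and $\rho=\Sigma_{n,12}$. Then $z(Z_2-z)$ is normal with mean $-z^2(1-\rho)$ and variance $z^2(1-\rho^2)$. The limits follow from $z^2\sim2\ell_n$ and $h(z+x/z)-h(z)\to x$. If $\rho\to1$, then $Z_2>z/2$ with probability tending to one. On that event the density of $H_2$ is at most $C/\{z(1-\rho^2)^{1/2}\}$, which tends to zero when $\Gamma_{12}=\infty$.

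(b) Put $z_j=h^{-1}(\ell_n+x_j)$. The expression is the product of $e^{\ell_n}f_H(\ell_n+x_1)$, the conditional density of $(Z_j)_{j\ge2}$ given $Z_1=z_1$, and $\prod_{j\ge2}1/h'(z_j)$. The first factor is uniformly asymptotic to $e^{-x_1}$. The conditional covariance, multiplied by $2\ell_n$, tends to the nonsingular matrix with entries $(\Gamma_{1i}+\Gamma_{1j}-\Gamma_{ij})/2$. Also
$$
(2\ell_n)^{1/2}(z_j-\Sigma_{n,1j}z_1)\to x_j-x_1+\Gamma_{1j}/2 .
$$
This gives the limit. The bounds follow from $h'(z_j)\asymp z_j$ and
$$
c\ell_n\le z_j^2\le C\ell_n(1+|x|),\qquad |z_j-\Sigma_{n,1j}z_1|\le C(1+|x|)\ell_n^{-1/2}.
$$

(c) For $x_j\ge1$, both $z_j^2=h^{-1}(x_j)^2$ and $h'(z_j)$ are at most $C(1+x_j)$. Insert these bounds in the change-of-variables formula. ∎

**Lemma 11.** *The sequence $\theta_n$ attains*

*(i) $\mathrm{HR}(\Gamma)$ in the general model, if $\max_j\phi_j\to0$ and $4L(1-\Sigma_{n,ij})\to\Gamma_{ij}$ for a variogram matrix $\Gamma$;*

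*(ii) $\mathrm M(\lambda,sG)$ in the setting of Proposition 2(b), if $0<s<\infty$;*

*(iii) $\mathrm B(\kappa,\Sigma)$ in the setting of Proposition 2(a), if $\kappa>0$ and $\Sigma$ is nonsingular.*

*Proof.* Let $\omega_n$ be $p^{-1}$ times the density of the uncensored vector $\boldsymbol\xi$, and let $\omega$ be the uncensored intensity of the proposed limit. It suffices to prove
$$
\liminf\omega_n\ge\omega\ \text{ on }\mathbb R^D,\qquad \omega_n(x)\ge\exp\{-C(1+|x|^2)\}\ \text{ on }[-1,\infty)^D. \tag{9}
$$
Indeed, integrating out the censored coordinates gives (4). By Fatou's lemma it also gives $\liminf q_{\theta_n}\ge q$, where $q$ is the limit density. Both $q_{\theta_n}$ and $q$ integrate to one on each set $\{y_j>0\}$, so $L^1$ convergence follows.

For (i) and (ii), let $P_n$ and $h^*$ refer to site 1 and the threshold $\tau_1(0)$. Conditioning on $\boldsymbol S$ gives
$$
\omega_n(x)=\mathbb E_n\left[\frac{f_{\boldsymbol H}(h^*\boldsymbol 1+x')}{\bar F_H(h^*)}\right]\prod_j\frac{\tau_j'(x_j)}{v_j},\qquad x_j'=\frac{\tau_j(x_j)-u_jA_j}{v_j}-h^*.
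$$
In (ii), $x_j'=\{\tau(x_j)-\tau(0)\}/v$ with $v\to1$. In (i), Lemma 9(iii) gives $v_j=1$, $\tau_j(0)=L+o(1)$ and $u_jA_j\to0$ under $P_n$. In both cases, (8) yields
$$
\sup_{x\in[-M,\infty)^D}\frac{|x'-x|}{1+|x|}\to0\quad\text{in }P_n\text{-probability}.
$$
Since $h^*/m_n\Rightarrow V_\lambda>0$, Lemma 10(b) and Fatou's lemma give the first part of (9).

For the second part, note that $x_j'$ increases with $x_j$. There is thus an event of $P_n$-probability at least $1/2$ on which $h^*/m_n$ lies in a fixed compact subset of $(0,\infty)$, and on which $x_j'\ge-2$ and $|x'|\le1+2|x|$ for all $x\in[-1,\infty)^D$. Apply the lower bound in Lemma 10(b) on this event.

For (iii), write
$$
\omega_n(x)=\int p^{-1}f_A\{\tau(0)+a\}\,f_{\boldsymbol H}\Big(\Big\{\frac{\tau(x_j)-\tau(0)-a}{v}\Big\}_j\Big)\,da\ \prod_j\frac{\tau'(x_j)}v .
$$
The first factor in the integrand tends to $e^{-a}/\mathbb Ee^{\kappa H}$, locally uniformly. The limiting integral is the intensity of $a\boldsymbol 1+\kappa\boldsymbol H$ when $a$ has intensity $e^{-a}/\mathbb Ee^{\kappa H}$, and its censored version is $\mathrm B(\kappa,\Sigma)$. Fatou's lemma gives the first part of (9). For the second, restrict to $a\in[-4,-3]$ and use Lemma 10(c). ∎

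*Proof of Proposition 2.* In (a), couple the Gaussian vectors so that they converge almost surely. With $\tau=\tau(0)$,
$$
e^{\tau}P(T_j>\tau+x_j,\ j\in J\mid\boldsymbol Z)\to c_w\min_{j\in J}e^{\kappa H_j-x_j}.
$$
These variables are uniformly integrable by the bound used for Lemma 9(i). Take expectations and use (8).

In (b), the case $0<s<\infty$ is Lemma 11(ii). Otherwise, $T_j-T_i=v(H_j-H_i)$. Given $\xi_i>0$, this tends to $0$ if $s=0$ and to $-\infty$ if $s=\infty$, by Proposition 1 and Lemma 10(a). ∎

### A.3 Proof of Theorem 3

Suppose that such a subsequence exists, and put $\gamma=\Gamma_{12}$. We may assume that the exponents and weights converge, that $v_j\to\kappa_j$, and that $\rho_n=\Sigma_{n,12}\to\rho$.

*Step 1: removing the censoring.* The box masses converge uniformly on $[0,\infty)^2$, and $\omega_\Gamma(x+M\boldsymbol 1)=e^{-M}\omega_\Gamma(x)$. Replace $p$ by $pe^{-M_n}$, where $M_n\to\infty$ slowly enough. Then $p^{-1}P(\xi_1>x_1,\xi_2>x_2)$ converges to $\int_{z>x}\omega_\Gamma(z)\,dz$ for all $x\in\mathbb R^2$.

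Let $P_n$ denote probability given $\xi_1>0$. Under $P_n$, the pair $(\xi_1,\xi_2)$ is tight and $\xi_2-\xi_1\Rightarrow N(-\gamma/2,\gamma)$. For any event $F$,
$$
P_n(F)\le P_n(\xi_2\le-M)+e^MP(F\mid\xi_2>-M). \tag{10}
$$
Thus a sequence that is tight given $\xi_2>-M$, for every $M$, is tight under $P_n$.

*Step 2: $\lim\phi_2\ge\alpha$.* Otherwise, Lemma 9(iii) and (10) make $H_2-L$ tight under $P_n$. Independence gives $P_n(A_1>a,\ H_2>L-M)\le Ce^{M-a}$. But $A_1\to\infty$ under $P_n$ by Lemma 9. Hence $P_n(H_2>L-M)\to0$ for every $M$, a contradiction. We now have $u_1=1$ and $u_2\to1$.

*Step 3: removing the kernels.* Given $\boldsymbol Z$, the measure $P_n$ conditions $A_1$ to exceed $a^*\to\infty$. By the single-jump property, $R_2/R_1$ converges to a finitely supported law, asymptotically independently of $\boldsymbol Z$. The same argument at site 2, together with (10), makes $R_1/R_2$ tight. So $A_2-A_1$ has a real-valued limit $\Delta$.

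Put $W_n=v_2H_2-u_2v_1H_1$ and $c_n=\tau_2(0)-u_2\tau_1(0)$. By (8),
$$
u_2(A_2-A_1)+W_n-c_n=T_2-u_2T_1-c_n\Rightarrow N(-\gamma/2,\gamma).
$$
Along a subsequence, $W_n-c_n$ therefore converges to a variable $W$ independent of $\Delta$. Cramér's theorem states that independent summands of a normal variable are normal, possibly degenerate. Since $\Delta$ has finite support, it is constant. Hence $W$ is a nondegenerate normal variable.

We show that this is impossible. Note that $P_n$ leaves the conditional law of $Z_2$ given $Z_1$ unchanged.

*Step 4: the case $\lim\phi_1>\alpha$.* By Proposition 1(a), $W$ is a translate of $\kappa_2h(Z_2)-\kappa_1h(Z_1)$, where $Z_1$ has density proportional to $g^{\kappa_1}\varphi$. If $\rho<1$ and $\kappa_2>0$, then $\mathbb E(e^{tW}\mid Z_1)=\infty$ for large $t$. Otherwise, $W$ is an affine function of $h(Z_1)$, whose upper tail is exponential. In neither case is $W$ nondegenerate normal.

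*Step 5: the case $\phi_1\to\alpha$.* Along a subsequence, $V_n=H_1/m_n\Rightarrow V=V_\lambda$. Since $\phi_1\ge\alpha$, we have $\lambda\ge0$, so $V$ is nondegenerate.

From $Z_2=\rho_nZ_1+O_P(1)$ and $\rho_n\ge0$, we get $W_n/m_n\Rightarrow(\kappa_2\rho^2-1)V$. This limit must be constant, because $W_n-c_n$ is tight. Hence $\kappa_2=\rho=1$. The last assertion of Lemma 10(a) now forces $m_n(1-\rho_n)$ to be bounded, and we may assume that $4m_n(1-\rho_n)\to\sigma^2$. Write
$$
W_n=v_2(H_2-H_1)+b_nV_n,\qquad b_n=(v_2-u_2v_1)m_n .
$$
The first term is tight and $V$ is nondegenerate, so $b_n$ and $c_n$ are bounded. By Lemma 10(a), a translate of $W$ has the law of $aV+\sigma V^{1/2}N$, for some real $a$ and a standard normal $N$ independent of $V$.

If $\sigma=0$, this variable is bounded on one side. If $\sigma>0$, normality makes
$$
t\mapsto\log\mathbb E\exp\{(at+\sigma^2t^2/2)V\}
$$
a quadratic polynomial. It vanishes at zero and is symmetric about $-a/\sigma^2$, so it is a multiple of $at+\sigma^2t^2/2$. The cumulant generating function of $V$ is then linear on $[0,\infty)$, so $V$ is constant. Both cases give a contradiction. ∎

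### A.4 Proof of Proposition 4

Optimizing over additive constants in the Donsker–Varadhan formula (Dupuis and Ellis, 1997, Lemma 1.4.3) gives
$$
\mathcal K(\nu,\mu)=\sup_\psi\Big\{\int\psi\,d\nu-\int(e^\psi-1)\,d\mu\Big\}, \tag{11}
$$
where $\psi$ is bounded and continuous on $\mathcal E$. In particular, $\mathcal K$ is jointly lower semicontinuous. For compact $\mathcal T$, the map $\nu\mapsto\mathcal K(\nu,\mathcal T)$ is therefore lower semicontinuous, and positive outside $\mathcal T$.

Let $Q_\theta$ be the law of the sample under the model. For any event $F_n$, Fubini's theorem gives
$$
\mathbb E\{1_{F_n}\Lambda_n(B_n)\}\le\sup_{\theta\in B_n}Q_\theta(F_n). \tag{12}
$$

(a) Choose $\varepsilon>0$ with $a+2\varepsilon<\mathcal K(\nu,\mathcal T)$. By compactness, there are finitely many functions $\psi$ such that, for all $\mu$ in a neighborhood of $\mathcal T$, one of them makes the expression in (11) exceed $a+2\varepsilon$. For large $n$, this neighborhood contains $\nu_{\theta,n}$ for every $\theta\in B_n$.

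Set $\psi(0)=0$. Let $F_n$ be the event that $\sum_t\psi(\boldsymbol\xi_t^+)\ge k(\int\psi\,d\nu-\varepsilon)$ for each of these functions. Chebyshev's inequality gives $P(F_n)\to1$. For $\theta\in B_n$ and the corresponding $\psi$,
$$
Q_\theta(F_n)\le e^{-k(\int\psi\,d\nu-\varepsilon)}\Big\{1+p\int(e^\psi-1)\,d\nu_{\theta,n}\Big\}^n\le e^{-(a+\varepsilon)k}.
$$
Apply (12) and Markov's inequality.

(b) Since every sequence from $B_n$ attains $\mu$, both (4) and the $L^1$ convergence are uniform on $B_n$. Let $f$ and $q$ be the densities of $\nu$ and $\mu$. The exponential margins bound all moments of $\nu_n$. They also give $\int f_n\log^2f_n\le C$: use $f_n\le C$ where $f_n\ge e^{-|y|}$, and $f_n\log^2f_n\le Ce^{-|y|/2}$ elsewhere. For fixed $M$, (4) similarly gives $\int f_n\log^2(q_\theta\wedge M)\le C$.

Bounded convergence on bounded sets, and the Cauchy–Schwarz inequality outside them, now yield
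$$
\int f_n\log\frac{q_\theta\wedge M}{f_n}\to\int f\log\frac{q\wedge M}{f}>-\infty, \tag{13}
$$
uniformly on $B_n$. A replicate with no exceedance has log-likelihood ratio $p\{\nu(\mathcal E)-\mu(\mathcal E)+o(1)\}$.

Apply Jensen's inequality to the prior conditioned on $B_n$, and replace $q_\theta$ by $q_\theta\wedge M$. This bounds $\log\{\Lambda_n(B_n)/\Pi(B_n)\}$ from below by a sum of $n$ independent terms, each with variance $O(p)$. Hence
$$
k^{-1}\log\Lambda_n(B_n)\ge\int f\log\frac{q\wedge M}f+\nu(\mathcal E)-\mu(\mathcal E)-o_P(1).
$$
Let $M\to\infty$. ∎

### A.5 Proof of Theorem 5

For fixed $\theta$ with $\max_j\phi_j<\alpha$, Lemmas 9(iii) and 10(a) give $T_j-T_i\to-\infty$ conditionally on $\xi_i>0$. The thresholds differ by $O(1)$, so every pair is AI. This proves the first inequality in (a).

(a) Let $B=\{\max_j\phi_j\ge\alpha\}$, and let $\mathcal T$ be its set of limits. By Theorem 3, $\mathrm{HR}(\Gamma)\notin\mathcal T$. Proposition 4(a) gives $\Lambda_n(B)\le e^{-2ck}$ with probability tending to one, for some $c>0$.

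Let $B_n$ be the event in (5), with $\varepsilon\to0$ so slowly that $\log\Pi(B_n)=o(k)$. Lemma 11(i) and Proposition 4(b) give $\log\Lambda_n(B_n)\ge-o_P(k)$. Finally, $\Pi(B\mid\text{data})\le\Lambda_n(B)/\Lambda_n(B_n)$.

(b) Let $\nu\to\mathrm{HR}(\Gamma)$ in total variation, with densities bounded by $C$. The argument for (13) gives $\mathcal K\{\nu,\mathrm{HR}(\Gamma)\}\to0$. Lower semicontinuity keeps $\mathcal K(\nu,\mathcal T)$ away from zero. The proof of (a) applies whenever the first quantity is smaller than the second.

(c) Extend $d_j$ to negative arguments with slope one, which does not change the censored law. The proof of Lemma 11(i) applies with $\tau_j\circ d_j$ in place of $\tau_j$, since the marginal masses $e^{-d_j(0)}$ tend to one. The proof of Proposition 4(b) is unchanged. The log of the posterior denominator is thus again at least $-o_P(k)$.

By compactness, there are finitely many boxes and an $\varepsilon>0$ such that, for large $n$ and each $\theta\in B$, the measure $\nu_{\theta,n}$ differs from $\mathrm{HR}(\Gamma)$ by at least $(D+1)\varepsilon$ on one box. A survival copula is 1-Lipschitz in each argument. Whatever the fitted margins, either that box or one of its marginal events therefore has model probability differing by at least $\varepsilon p$ from $p$ times its $\mathrm{HR}(\Gamma)$ mass.

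Let $F_n$ require all these counts to lie within $\varepsilon k/2$ of $k$ times their $\mathrm{HR}(\Gamma)$ masses. Then $P(F_n)\to1$, while Chernoff's bound gives $Q_\theta(F_n)\le e^{-ck}$ uniformly over $B$ and the margins. Apply (12). ∎

### A.6 Proofs of Theorem 6 and Corollary 7

We first record two uniform bounds for the common-scale model. Put $B_0=\{\alpha/4\le\phi\le\alpha/3,\ 1\le r\le2\}$.

**Lemma 12.** *There are $c,C,\varepsilon_0>0$ such that the following hold for all small $p$ and every pair of sites.*

*(i) If $\phi>\alpha$, then $\chi_\theta(1-p)\ge c/L$.*

*(ii) If $\theta\in B_0$, then $\chi_\theta(1-p)\le p^{\varepsilon_0}$ and $q_\theta(y)\ge e^{-C(L+|y|)}$.*

*Proof.* (i) With $\tau=\tau(0)$, we have $p\le P\{A+\max(H,0)>\tau\}\le C(1+\tau)e^{-\tau}$. Hence $e^{-\tau}\ge cp/L$. Both sites exceed the threshold on $\{A>\tau,Z_i>0,Z_j>0\}$, which has probability at least $ce^{-\tau}$.

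(ii) We have $\min(H_i,H_j)\le h\{(Z_i+Z_j)/2\}$, and the variance of this average is bounded away from one on $B_0$. Thus $\mathbb E\exp\{a\min(T_i,T_j)\}\le C$ for some $a>1$. Since $\tau(0)=L+O(1)$, Markov's inequality gives the first bound. For the second, restrict $A$ to a fixed compact interval of positive probability. Use (8) and Lemma 10(c), and integrate the censored coordinates over $[-1,0]$. ∎

*Proof of Theorem 6(a).* Complete dependence has infinite divergence from $\nu$, because $\nu$ has a density. So does independence, because $\nu$ charges a face of dimension at least two. Propositions 2 and 4(a) therefore bound $k^{-1}\log\Lambda_n(\mathrm{AD})$ above by $-\mathcal K(\nu,\mathcal F_{\rm AD})+o_P(1)$, and likewise for AI.

For the matching lower bounds, we approach each member of either family through a rectangle of values of $(\phi,r)$ on the corresponding side.

- For $\mathrm B(\kappa,\Sigma)$ with range $r_0$, take $\phi-\alpha/\kappa$ and $r-r_0$ in $[1/L,2/L]$.
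- For $\mathrm M(\lambda,sG)$, take $\beta=1-\alpha/\phi$ in an interval of length $L^{-2}$ with the required sign. One endpoint is $\lambda/L$ if $\lambda$ is finite, and $\pm L^{-1/2}$ if $\lambda=\pm\infty$. Take $r-4m/s\in[0,1]$, where $m=L^{1/2}$ if $\lambda=\infty$ and $m=L$ otherwise.

By (6), each rectangle has log prior mass $o(k)$. Let $G$ vary in a neighborhood of its target that shrinks so slowly that its log prior mass is also $o(k)$. Lemma 11 and Proposition 4(b) apply. They show that the divergences are finite, and taking infima gives (7). ∎

*Proof of Theorem 6(b).* We may assume $\varepsilon\le\varepsilon_0$. The number of joint exceedances at sites 1 and 2 has mean at most $kp^\varepsilon$ under the truth, and at least $ck/L$ under any AD parameter. Chernoff's bound and (12) give $\Lambda_n(\mathrm{AD})\le e^{-ck/L}$ with probability tending to one.

Now let $\theta\in B_0$. On a one-dimensional face, $f_n\le e^{-y}$ and $q_\theta=e^{-y}(1-\zeta)$, where $\zeta\ge0$ and $\int e^{-y}\zeta\,dy\le Dp^\varepsilon$. Where $\zeta\le1/2$, we have $\log(f_n/q_\theta)\le2\zeta$. The rest of $\mathcal E$ has $\nu_n$-measure $O(p^\varepsilon)$, and there $\log(f_n/q_\theta)\le C(L+|y|)$. By the Cauchy–Schwarz inequality,
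$$
\int\max\{\log(f_n/q_\theta),0\}\,d\nu_n=O(Lp^{\varepsilon/2}).
$$
Both total masses are $D-O(p^\varepsilon)$, so the replicates with no exceedance contribute $O(kp^\varepsilon)$ to the log-likelihood ratio. Jensen's and Markov's inequalities give
$$
\log\Lambda_n(B_0)\ge\log\Pi(B_0)-O_P(kLp^{\varepsilon/2})=-o_P(k/L).\qquad∎
$$

For the corollary, we use the fact that a mixture of bivariate Hüsler–Reiss measures determines its mixing law on $[0,\infty]$ (Engelke, Kabluchko and Schlather, 2015, Theorem 2.5).

*Proof of Corollary 7.* (a) Suppose that $\nu_{\theta_n,n}\to\mathrm{HR}(\Gamma)$. Theorem 3 gives $\phi_n<\alpha$ eventually, so Proposition 2(b) applies along subsequences. Uniqueness of the mixing law forces $\lambda=-\infty$ and $sG=\Gamma$. Applying Proposition 2(b) at level $p^a$ gives the limit $\mathrm{HR}(a\Gamma)$.

Thus $\mathrm{HR}(\Gamma)$ is not a limit of parameters whose fitted $\chi_{ij}(1-p^a)$ stays a fixed distance from the stated value. By Proposition 4(a), their integrated likelihood ratio is exponentially small. The log of the denominator is at least $-o_P(k)$ by the proof of Theorem 6(a).

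(b) The field is a mixture of Gaussian fields whose correlations at each nonzero lag are bounded away from one, so it is AI. Put $G_{ij}=\|\boldsymbol s_i-\boldsymbol s_j\|$. Apply Lemma 10(b) with $\delta=1$ and $\ell_n=L$, to the whole vector and to its subvectors. As in Lemma 11, the tail measures are regular with limit $\nu^\varepsilon=\mathbb E\,\mathrm{HR}(VG)$.

We have $\nu^\varepsilon\le\mathrm M(1,G)/P(V_1\ge\varepsilon)$. As $\varepsilon\to0$, it follows that $\nu^\varepsilon\to\mathrm M(1,G)$ and $\mathcal K(\nu^\varepsilon,\mathcal F_{\rm AD})\to0$. The density of $V_1$ is strictly decreasing, so uniqueness of the mixing law excludes $\mathrm M(1,G)$ from the compact set of AI limits. Lower semicontinuity keeps $\mathcal K(\nu^\varepsilon,\mathcal F_{\rm AI})$ away from zero. The limit in (7) is therefore positive for small $\varepsilon$. ∎

### A.7 Proof of Theorem 8

Here $\Lambda_n$ refers to the trinomial likelihood. Let $\pi_1=\sqrt p\,\chi(1-\sqrt p)$ and $\pi_2=p\,\chi(1-p)$, and let $\pi_1(\theta)$ and $\pi_2(\theta)$ be their model versions.

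(a) We first show that
$$
\chi_{\theta_n}(1-p)\to\chi\ \text{ and }\ \chi_{\theta_n}(1-\sqrt p)\to\chi\quad\text{imply}\quad\chi_{\theta_n}\to\chi. \tag{14}
$$
Pass to a subsequence covered by Proposition 2. Suppose that its part (b) applies with $\lambda<\infty$. Then $0<s<\infty$, because $0<\chi<1$. The two limits in (14) are
$$
\mathbb E\,2\bar\Phi\{(sG_{12}V_\lambda)^{1/2}/2\}\quad\text{and}\quad\mathbb E\,2\bar\Phi\{(sG_{12}V_{\lambda/2}/2)^{1/2}/2\}.
$$
For finite $\lambda$, the variable $V_{\lambda/2}/2$ has the law of $V_\lambda$ given $V_\lambda\le1/2$. For $\lambda=-\infty$, it equals $1/2$. The second limit is thus strictly larger, a contradiction.

In the remaining cases, Proposition 2 gives the same limit for every sequence $p_n'\le p_n$. Choose $p_n'$ so small that $\chi_{\theta_n}(1-p_n')-\chi_{\theta_n}\to0$. This proves (14).

Fix $\varepsilon>0$. By (14), for large $n$ every $\theta$ with $|\chi_\theta-\chi|>\varepsilon$ has a relative error bounded away from zero in $\pi_1$ or $\pi_2$. Chernoff's bound and (12) give $\Lambda_n(|\chi_\theta-\chi|>\varepsilon)\le e^{-ck}$ with probability tending to one.

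It remains to bound the denominator. Put $\rho=\Sigma_{12}$. For $\phi>\alpha$,
$$
\chi_\theta=\mathbb E\min\{g(Z_1),g(Z_2)\}^\kappa\big/\mathbb Eg(Z_1)^\kappa,\qquad\kappa=\alpha/\phi.
$$
This is continuous, tends to one as $\rho\to1$, and tends to zero as $\phi\downarrow\alpha$ with $\rho=1/2$. Choose a compact interval $I\subset(\alpha,\infty)$ and $\rho_1\in(1/2,1)$ such that, for $\phi\in I$, it is below $\chi$ at $\rho=1/2$ and above $\chi$ at $\rho=\rho_1$.

By Proposition 2(a), $\chi_\theta(u)\to\chi_\theta$ uniformly on $I\times[1/2,\rho_1]$. For large $n$ and each $\phi\in I$, some $\rho$ in this range therefore gives $\pi_1(\theta)=\pi_1$. Moreover, $\pi_1(\theta)$ is Lipschitz in $\rho$, uniformly in $n$ and $\phi$, because the Gaussian law is Lipschitz in total variation and the margins do not involve $\rho$.

The part $B_n$ of this rectangle on which $|\pi_1(\theta)-\pi_1|\le p$ thus has prior mass at least $cp\exp(-L^b)$. On $B_n$, uniform convergence gives $\pi_2(\theta)-\pi_2=o(p)$. The chi-squared divergence between the one-observation laws is then $o(p)$, and so is the Kullback–Leibler divergence. The expected positive part of a log-likelihood ratio is at most that divergence plus one. Applying this to the whole sample, Jensen's and Markov's inequalities give $\log\Lambda_n(B_n)\ge-o_P(k)$, which proves (a).

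(b) Apply Lemma 12(i) at level $\sqrt p$, Chernoff's bound to $n_1$, and (12). With probability tending to one, $\Lambda_n(\mathrm{AD})\le\exp(-cn\sqrt p/L)$.

On $B_0$, Lemma 12(ii) at levels $p$ and $\sqrt p$ shows that all three cell probabilities are at least $p^C$, and that $\pi_1(\theta)\le p^{(1+\varepsilon_0)/2}$. Since $\mathbb En_1=O(np^{(1+\varepsilon)/2})$,
$$
\log\Lambda_n(B_0)\ge\log\Pi(B_0)-CLn_1-2np^{(1+\varepsilon_0)/2}=-o_P(n\sqrt p/L).
$$
The posterior probability of AD therefore tends to zero. ∎
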